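\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\CH}{{\rm CH}}
\newcommand{\Aut}{{\rm Aut}}

\title[On zero-cycles on cubic hypersurfaces]
{On zero-cycles on cubic hypersurfaces with an automorphism of prime order at least five}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Let $p\ge 5$ be a prime and let $X$ be a smooth cubic hypersurface of dimension at least two over a field with a primitive $p$-th root of unity. We prove that if $X$ has an automorphism of order $p$, then the quotient of $X$ by this automorphism is rational and $X$ has an integral decomposition of the diagonal. Thus, in every dimension at least two, a smooth complex cubic whose Chow group of zero-cycles is not universally trivial has a solvable automorphism group, of order $2^a3^b$. We also show that a smooth complex cubic threefold has a decomposition of the diagonal if and only if its intermediate Jacobian contains a curve of odd degree.
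\end{abstract}
\maketitle

\section*{Introduction}
Let $p\ge5$ be a prime and let $k$ be a field, of any characteristic, in which there is a primitive $p$-th root of unity $\zeta$. Let $X\subset\PP^{n+1}$, $n\ge2$, be a smooth cubic hypersurface with an automorphism $\sigma$ of order $p$, both defined over $k$. Our main result, Theorem \ref{main}, is that $X$ is \emph{universally $\CH_0$-trivial}: the degree map $\CH_0(X_L)\to\Z$ is an isomorphism for every field extension $L$ of $k$. Equivalently, the diagonal of $X$ has an integral Chow-theoretic decomposition.

The first case beyond surfaces is $n=3$, $p=5$. These are the threefolds of van Geemen and Yamauchi \cite{GY}, who decomposed their intermediate Jacobians, up to isogeny, into Jacobians of curves. Such descriptions bear on the stable rationality problem. A stably rational smooth projective variety is universally $\CH_0$-trivial, and Voisin \cite{V} proved that a complex cubic threefold has the latter property exactly when the minimal curve class on its intermediate Jacobian is algebraic. By Engel, de Gaay Fortman and Schreieder \cite{EFS}, this fails for the very general cubic threefold. For complex fourfolds, the property holds for special cubics of discriminant not divisible by four \cite{V}, and those with a symplectic automorphism of odd prime order are even rational \cite{BGM}.

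In arbitrary dimension, apart from the classical rational cubics of even dimension, the examples we know of come from equations of a particular shape. Colliot-Th\'el\`ene \cite{CT} treated sums of forms in disjoint sets of at most three variables, and Fiammengo and L\"uders \cite[Proposition 8.1]{FL} showed that one ternary summand suffices. Yang, Yu and Zhu \cite{YYZ} found cubics with unirational parametrizations of coprime degrees, and Tschinkel and Zhang \cite{TZ} found stably rational cubics in all dimensions. Our theorem asks only for the existence of one automorphism, whatever its eigenvalues. To our knowledge it is new over $\C$ for $n\ge5$, and over non-closed fields already for $n=3$.

For the proof we intersect $X$ with three rational curves through its generic point $\eta$. Each gives an element of the group ring $\Z[\sigma]$ which kills $\eta$ modulo constant cycles. The first curve is a tangent line, and it gives the well-known element $2$. The second is an orbit of a one-parameter group containing $\sigma$, chosen so that the equation of $X$ has only two weights. It gives $1+\sigma+\dots+\sigma^{p-1}$, and it also shows that $X/\sigma$ is rational. The third is the resolvent curve $t\mapsto(1-t\sigma)^{-1}\eta$, which gives a quadratic polynomial in $\sigma$. For $p\ge5$ these three elements generate the unit ideal. The idea of killing zero-cycles by relations in a group ring is due to Inose and Mizukami \cite{IM}, and it was applied to universal $\CH_0$-triviality in \cite{FL}. The use of collinear triples of points is classical, and is also basic in \cite{V}.

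In the last section we return to threefolds. We recover the elliptic curve of \cite{GY} from the rational quotient, and we simplify Voisin's criterion to the existence of a curve of odd degree. Our methods do not decide whether the cubics in Theorem \ref{main} are stably, or even retract, rational.

\section{A standard form for $X$ and the quotient $X/\sigma$}

\subsection{Outline}
In this section and the next, $k$, $p$, $\zeta$, $X$ and $\sigma$ are as in the introduction, and $F=0$ is an equation of $X$. We diagonalize $\sigma$ and draw two consequences from the smoothness of $X$. A suitable choice of exponents for the eigenvalues then exhibits $X$ birationally as a cyclic cover of $\PP^n$.

\subsection{The weights}
We first normalize the action of $\sigma$.

\begin{lemma}\label{weights}
There are coordinates $x_0,\dots,x_{n+1}$ over $k$ and integers $w_i$ with
\begin{equation}\label{interval}
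-p/3\,<\,w_i\,<\,2p/3,
\end{equation}
not all zero, such that $\sigma$ is induced by the linear map
$$
(x_0,\dots,x_{n+1})\longmapsto(\zeta^{w_0}x_0,\dots,\zeta^{w_{n+1}}x_{n+1})
$$
and $F$ is invariant under this map.
\end{lemma}

\begin{proof}
The class of $\mathcal O_X(1)$ is preserved by $\sigma$, since it is anticanonical if $n=2$ and is the ample generator of ${\rm Pic}(X)$ if $n\ge3$. So $\sigma$ is induced by some $g\in{\rm GL}_{n+2}(k)$, with $g^p=\lambda$ and $F\circ g=\mu F$ for scalars $\lambda,\mu\in k^*$. These satisfy $\mu^p=\lambda^3$. Write $1=3r+ps$ and put $c=\mu^{-r}\lambda^{-s}$. Then $c^3=\mu^{-1}$ and $c^p=\lambda^{-1}$, so $cg$ has order $p$ and fixes $F$. As $\zeta\in k$, the map $cg$ is diagonalizable over $k$. The interval in (\ref{interval}) has length $p$ and its end points are not integers, so it contains a representative of each class modulo $p$.
\end{proof}

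We denote this linear map again by $\sigma$. The \emph{weight} of $x_i$ is $w_i$, and that of a monomial $x_ix_jx_l$ is $w_i+w_j+w_l$. Every monomial of $F$ has weight divisible by $p$.

Since the $i$-th coordinate point is not a singular point of $X$,
\begin{equation}\label{smooth}
\mbox{for each $i$, some monomial $x_i^2x_m$ occurs in $F$,}
\end{equation}
where $m=i$ is allowed. Here $w_m\equiv-2w_i \bmod p$. Starting from a non-zero weight $j$, we find that the classes
\begin{equation}\label{four}
j,\quad -2j,\quad 4j,\quad -8j \pmod p
\end{equation}
all occur among the $w_i$. They are distinct because $p\neq2,3$.

\begin{lemma}\label{line}
{\rm (1)} The cubic $X$ contains a line defined over $k$.

{\rm (2)} Neither of the two cubic forms
$$
D_\pm F\,:=\,\sum_i\zeta^{\pm w_i}x_i\frac{\partial F}{\partial x_i}
$$
is equal to $cF$ with $c\in k$.
\end{lemma}

\begin{proof}
(1) Take two variables whose weights are congruent to $j$ and $4j$. The cubic monomials in these two variables have weights congruent to $3j$, $6j$, $9j$, $12j$, so none of them occurs in $F$. Hence the corresponding coordinate line lies on $X$.

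(2) Put $\xi=\zeta^{\pm w_i}$. The operator $D_\pm$ multiplies each monomial by a scalar, which is $2\xi+\xi^{-2}$ for the monomial in (\ref{smooth}). If $D_\pm F=cF$, then every $\zeta^{\pm w_i}$ is a root of the non-zero polynomial $2T^3-cT^2+1$. But by (\ref{four}) there are at least four such numbers.
\end{proof}

\subsection{The quotient}
The reason for the choice (\ref{interval}) is the following.

\begin{lemma}\label{AB}
We have $F=A+B$, where $A$ and $B$ are non-zero, all monomials of $A$ have weight $0$, and all monomials of $B$ have weight $p$.
\end{lemma}

\begin{proof}
The weight of a cubic monomial lies strictly between $-p$ and $2p$. So the monomials of $F$ have weight $0$ or $p$. Suppose that they all have the same weight $c$. Choose $i$ with $|w_i-c/3|$ maximal. For the monomial in (\ref{smooth}) we have $w_m-c/3=-2(w_i-c/3)$, so this maximum is zero. Then all $w_i$ are equal, contrary to (\ref{four}).
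\end{proof}

We define a one-parameter group by
$$
\rho(\tau)(x_0,\dots,x_{n+1}):=(\tau^{w_0}x_0,\dots,\tau^{w_{n+1}}x_{n+1}).
$$
Then $\rho(\zeta)=\sigma$ and
\begin{equation}\label{twoweights}
F(\rho(\tau)x)\,=\,A(x)+\tau^pB(x).
\end{equation}

\begin{prop}\label{quotient}
The quotient $X/\sigma$ is rational over $k$.
\end{prop}

\begin{proof}
Let $e$ be the greatest common divisor of the differences $w_i-w_j$. Any two cubic monomials have weights which are congruent modulo $e$, so $e$ divides $p$ by Lemma \ref{AB}. The differences are not all zero and have absolute value less than $p$, hence $e=1$.

Thus $\rho$ defines a primitive cocharacter of the open torus $T\subset\PP^{n+1}$, and $T=\rho(\Gm)\times T'$ for a split torus $T'$ of dimension $n$. We represent the points $y\in T'$ by vectors with $y_0=1$. By (\ref{twoweights}), $X\cap T$ has the equation
$$
A(y)+\tau^pB(y)=0,\qquad(\tau,y)\in\Gm\times T',
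$$
where $A$ and $B$ are non-zero functions on $T'$. Since $X$ is integral, $k(X)$ is the extension of $k(T')$ of degree $p$ given by $\tau^p=-A/B$. The automorphism $\sigma$ acts by $\tau\mapsto\zeta\tau$, so its fixed field is $k(T')$.
\end{proof}

\section{Three curves through the generic point}

\subsection{Outline}
We introduce the $\Z[\sigma]$-module in which the generic point of $X$ has to vanish. We obtain three relations in it, in Propositions \ref{rel1}, \ref{rel2} and \ref{rel3}, and deduce the main theorem. The section ends with examples and a discussion of the hypotheses.

\subsection{The generic point}
Let $K=k(X)$ and let $\eta\in X(K)$ be the generic point. We use the following standard criterion \cite[Lemma 1.3]{ACP}: the smooth projective variety $X$ is universally $\CH_0$-trivial if and only if the class of $\eta$ in $\CH_0(X_K)$ comes from a class $z\in\CH_0(X)$. This holds if and only if the diagonal of $X$ is rationally equivalent to the sum of $X\times z$ and a cycle supported on $D\times X$, for a proper closed subset $D\subset X$. We therefore put
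$$
M\,:=\,{\rm coker}\big(\CH_0(X)\longrightarrow\CH_0(X_K)\big)
$$
and write $[Z]$ for the class in $M$ of a zero-cycle $Z$. The $K$-automorphism $\sigma$ of $X_K$ acts on $M$ by push-forward. We have to show that $[\eta]=0$.

\begin{lemma}\label{zero}
{\rm (1)} If $P\in X(K)$ lies on a linear subspace of $X$ defined over $k$, then $[P]=0$.

{\rm (2)} Let $\gamma:\PP^1_K\to\PP^{n+1}_K$ be a morphism whose image is not contained in $X_K$. Then $[\gamma_*(\gamma^*X_K)]=0$.

{\rm (3)} Let $L/K$ be a finite extension and let $\pi:X_L\to X_K$ be the projection. Let $m\subset\PP^{n+1}_L$ be a line and let $Z$ be an effective divisor of degree three on $m$ which is a subscheme of $X_L$. Then $[\pi_*Z]=0$.
\end{lemma}

\begin{proof}
In (1), $P$ is rationally equivalent to any $k$-point of the subspace.

For the rest we use the Gysin map $i^*:\CH_1(\PP^{n+1}_L)\to\CH_0(X_L)$ of the divisor $X_L$, see \cite[Sections 2.3 and 2.6]{Fu}. Its source is generated by a line defined over $k$. So its image is generated by $h_L$, for a class $h\in\CH_0(X)$ which does not depend on $L$. In (2), the projection formula shows that $\gamma_*(\gamma^*X_K)$ represents $i^*(\gamma_*\PP^1_K)$, a multiple of $h_K$.

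In (3), if $m\not\subset X_L$ then $Z=m\cap X_L$. If $m\subset X_L$, then $i^*m$ is represented by any divisor of $\mathcal O_m(3)$. In both cases $Z$ represents $i^*m=h_L$, and $\pi_*h_L=[L:K]h_K$.
\end{proof}

We also write $\eta$ for a vector in $K^{n+2}$ representing the generic point. All its coordinates are non-zero, and a cubic form over $k$ vanishes at $\eta$ only if it is a scalar multiple of $F$. Let $W$ be the set of the weights $w_i$. We decompose $\eta$ into non-zero eigenvectors:
$$
\eta=\sum_{w\in W}\eta_w,\qquad\sigma\eta_w=\zeta^w\eta_w .
$$

\begin{lemma}\label{fixed}
If the point $\eta_w$ lies on $X_K$, then $[\eta_w]=0$.
\end{lemma}

\begin{proof}
Let $F_w$ be the sum of the terms of $F$ which involve only variables of weight $w$. Then $F_w(\eta)=F(\eta_w)=0$, so $F_w$ is a scalar multiple of $F$. By (\ref{smooth}) and (\ref{four}), $F$ involves variables of other weights, hence $F_w=0$. So the projectivized $\zeta^w$-eigenspace lies on $X$, and Lemma \ref{zero}(1) applies.
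\end{proof}

\subsection{A tangent line}
The first relation is known for every cubic containing a line (cf.\ \cite[Proposition 2.1]{ACP}). We include the short proof.

\begin{prop}\label{rel1}
We have $2[\eta]=0$.
\end{prop}

\begin{proof}
Let $l\subset X$ be the line of Lemma \ref{line}(1). It does not contain $\eta$. The tangent hyperplane of $X_K$ at $\eta$ contains a $K$-point $Q$ of $l$. The divisor $2\eta+Q$ on the line through $\eta$ and $Q$ is a subscheme of $X_K$. By Lemma \ref{zero} we get $2[\eta]+[Q]=0$ and $[Q]=0$.
\end{proof}

\subsection{The orbit curve}
The second relation comes from the one-parameter group $\rho$.

\begin{prop}\label{rel2}
We have $(1+\sigma+\dots+\sigma^{p-1})[\eta]=0$.
\end{prop}

\begin{proof}
Let $\gamma:\PP^1_K\to\PP^{n+1}_K$ be the morphism which extends
$$
\tau\longmapsto\rho(\tau)\eta=\sum_{w\in W}\tau^w\eta_w .
$$
As $A(\eta)+B(\eta)=0$, formula (\ref{twoweights}) gives
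$$
F(\rho(\tau)\eta)\,=\,A(\eta)(1-\tau^p).
$$
By Lemma \ref{AB}, $A$ is not a scalar multiple of $F$, so $A(\eta)\ne0$. Hence the divisor $\gamma^*X_K$ is the sum of the $p$ points $\tau=\zeta^i$, each with multiplicity one, and of a divisor supported on $\{0,\infty\}$. We have $\gamma(\zeta^i)=\sigma^i\eta$. The points $\gamma(0)$ and $\gamma(\infty)$ are the $\eta_w$ for the smallest and the largest $w\in W$. The assertion now follows from Lemmas \ref{zero}(2) and \ref{fixed}.
\end{proof}

\subsection{The resolvent curve}
The third curve consists of points $P$ for which $P$, $\sigma P$ and $\eta$ are collinear.

\begin{prop}\label{rel3}
There is an integer $d$ such that
$$
(1+\sigma)(1+\sigma^{-1})[\eta]\,=\,d[\eta].
$$
\end{prop}

\begin{proof}
Let $\gamma:\PP^1_K\to\PP^{n+1}_K$ be the morphism which extends
$$
t\longmapsto(1-t\sigma)^{-1}\eta\,=\,\sum_{w\in W}\frac{\eta_w}{1-t\zeta^w}.
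$$
Its special values are
$$
\gamma(0)=\eta,\qquad\gamma(\infty)=\sigma^{-1}\eta,\qquad
\gamma(\zeta^{-w})=\eta_w\quad(w\in W).
$$
Near $t=0$ we have
$$
F\big((1-t\sigma)^{-1}\eta\big)=F(\eta+t\sigma\eta+\cdots)=t\,(D_+F)(\eta)+O(t^2),
$$
and $(D_+F)(\eta)\neq0$ by Lemma \ref{line}(2). So the image of $\gamma$ is not contained in $X_K$, and $0$ has multiplicity one in $\gamma^*X_K$. In terms of $s=1/t$, the curve is represented by the vector $\sigma^{-1}(1-s\sigma^{-1})^{-1}\eta$. Since $F$ is invariant, its value on this vector is $s\,(D_-F)(\eta)+O(s^2)$. So $\infty$ also has multiplicity one.

Let $R$ be the part of the divisor $\gamma^*X_K$ supported away from $0$, $\infty$ and the points $\zeta^{-w}$, $w\in W$. Let $d$ be its degree over $K$. By Lemmas \ref{zero}(2) and \ref{fixed},
\begin{equation}\label{res1}
(1+\sigma^{-1})[\eta]+[\gamma_*R]\,=\,0 .
\end{equation}

Take a closed point in the support of $R$, with residue field $L$ and coordinate $t\in L^*$. The vector $P=(1-t\sigma)^{-1}\eta$ defines a point of $X(L)$, and
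$$
P-t\,\sigma P\,=\,\eta .
$$
The vectors $P$ and $\sigma P$ are independent, for otherwise $\eta$ would be an eigenvector of $\sigma$. Since $t\neq0$, it follows that $P$, $\sigma P$ and $\eta$ are three distinct collinear points of $X(L)$. Lemma \ref{zero}(3) gives
$$
(1+\sigma)[\pi_*P]+[L:K]\,[\eta]\,=\,0 .
$$
Here $\pi_*P$ is the push-forward under $\gamma$ of the closed point we started with. Summing over the points of $R$, with their multiplicities, we get
\begin{equation}\label{res2}
(1+\sigma)[\gamma_*R]+d[\eta]\,=\,0 .
\end{equation}
Now apply $1+\sigma$ to (\ref{res1}) and subtract (\ref{res2}).
\end{proof}

\subsection{The decomposition of the diagonal}
We now combine the three relations.

\begin{theorem}\label{main}
Let $p\ge5$ be a prime and let $k$ be a field containing a primitive $p$-th root of unity. Every smooth cubic hypersurface over $k$ of dimension at least two which has a $k$-automorphism of order $p$ is universally $\CH_0$-trivial.
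\end{theorem}

\begin{proof}
By Proposition \ref{rel1}, the submodule of $M$ generated by $[\eta]$ is a module over $\F_2[T]$, with $T$ acting as $\sigma$. By Propositions \ref{rel2} and \ref{rel3}, it is killed by
$$
1+T+\dots+T^{p-1}\qquad\mbox{and}\qquad T^2+dT+1 .
$$
The roots of the first polynomial in $\overline{\F}_2$ have order $p$. The second is $(T+1)^2$ or $T^2+T+1$, so its roots have order $1$ or $3$. The two polynomials are therefore coprime, and $[\eta]=0$.
\end{proof}

\begin{corollary}
Let $X$ be as in Theorem \ref{main} and let $m$ be invertible in $k$. For every extension $L/k$ and all $i,j$, the map
$$
H^i(L,\mu_m^{\otimes j})\longrightarrow H^i_{\rm nr}(L(X)/L,\mu_m^{\otimes j})
$$
to unramified cohomology is an isomorphism.
\end{corollary}

\begin{proof}
This holds for every smooth proper universally $\CH_0$-trivial variety, by \cite[Theorem 2.11]{Me}.
\end{proof}

\begin{corollary}
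Let $X$ be a smooth complex cubic hypersurface of dimension at least two which is not universally $\CH_0$-trivial. Then $\Aut(X)$ has order $2^a3^b$, and in particular it is solvable.
\end{corollary}

\begin{proof}
The group $\Aut(X)$ is finite \cite{MM}, and by Theorem \ref{main} it has no element of prime order at least five. Solvability follows from Burnside's theorem.
\end{proof}

\subsection{Examples}
By \cite{GL}, a prime $p\ge5$ is the order of an automorphism of some smooth complex cubic $n$-fold exactly when $-2$ has order at most $n+2$ modulo $p$. So every such prime occurs in all large dimensions.

For $p=5$ and $n\ge3$, the theorem applies to all smooth cubics
$$
g(y)+l_1(y)x_1x_4+l_2(y)x_2x_3+x_1^2x_3+x_1x_2^2+x_2x_4^2+x_3^2x_4=0,
$$
where $g$ is a cubic form and $l_1,l_2$ are linear forms in $n-2$ variables $y$. Here $\sigma$ fixes $y$ and multiplies $x_i$ by $\zeta^i$. Dividing by the action of ${\rm GL}_{n-2}$, we see that this family has $\binom n3-(n-2)(n-4)$ moduli. For $n=3$ it is the two-dimensional family of \cite{GY}.

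\subsection{Remark}
The assumption $\zeta\in k$ cannot be dropped. For $n\ge3$ put $y=\sum x_i$ and consider the real cubic $X_\epsilon\subset\PP^{n+1}$ given by
$$
y\Big(y^2-2\sum x_i^2\Big)+\epsilon\sum x_i^3\,=\,0 .
$$
It is invariant under all permutations of the coordinates, so it has a real automorphism of order five. For $\epsilon=0$ its real locus is the disjoint union of a hyperplane and a sphere, and contains no singular point. For small $\epsilon\neq0$ the cubic is therefore smooth and $X_\epsilon(\R)$ has two components. Points on different components are not rationally equivalent \cite{CI}.

The same example shows that Theorem \ref{main} is false for $p=2$. It is also false for $p=3$: over $\C(t_0,\dots,t_{n+1})$, all closed points of the cubic $\sum t_ix_i^3=0$ have degree divisible by three.

\section{Cubic threefolds and their intermediate Jacobians}

\subsection{Outline}
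In this section $k=\C$ and $X$ is a smooth cubic threefold, with intermediate Jacobian $(J(X),\theta)$. We make Proposition \ref{quotient} explicit for the threefolds of \cite{GY} and find there the elliptic factor of $J(X)$. Then we show that over $\C$ this factor alone accounts for the decomposition of the diagonal. This also allows us to treat automorphisms of order three.

\subsection{The elliptic factor}
The standard form in \cite[Section 1]{GY} is
$$
X_{a,b}:\qquad xu^2+2yuv+zv^2+2z^2u+2x^2v+ay^3+bxyz=0 .
$$
It is smooth exactly when $a\Delta(a,b)\ne0$. With $q:=b^2+a(b+8)$, the polynomial $\Delta$ of \cite{GY} can be written as
$$
\Delta(a,b)=(b+8)q^2-18abq+16ab^3+27a^3 .
$$
For $\sigma$ we take the square of the automorphism $\alpha_X$ of \cite{GY}. The variables $u,y,v,x,z$ then have weights $-1,0,1,2,3$. Put $y=1$ and $(r,s,t)=(uv,\,x/v^2,\,z/v^3)$. The cyclic cover of Proposition \ref{quotient} becomes
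\begin{equation}\label{kummer}
v^5\,=\,-\,\frac{a+2r+r^2s}{2rt^2+(bs+1)t+2s^2}\,.
\end{equation}

\begin{prop}
If $X_{a,b}$ is smooth, the curve on which the numerator and the denominator in {\rm(\ref{kummer})} both vanish is birational to the elliptic curve $E''_{a,b}$ of \cite[Section 3]{GY}, which is an isogeny factor of $J(X_{a,b})$.
\end{prop}

\begin{proof}
As $a\neq0$, on this curve we have $r\neq0$ and $s=-(a+2r)/r^2$. The denominator is quadratic in $t$, and $r^4$ times its discriminant is
$$
(r^2-2br-ab)^2-16r(a+2r)^2 .
$$
The classical invariants of this quartic in $r$ are $I=16I_0$ and $J=-128J_0$, where
$$
I_0=q^2-12a^2b,\qquad J_0=q^3-18a^2bq+54a^4 .
$$
Expanding gives $I_0^3-J_0^2=-108a^5\Delta(a,b)$, which is non-zero. So the curve has genus one, and its $j$-invariant is
$$
\frac{1728\,I_0^3}{I_0^3-J_0^2}\,=\,-\,\frac{16\,I_0^3}{a^5\Delta(a,b)}\,.
$$
This agrees with the value of $j(E''_{a,b})$ computed in \cite{GY}.
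\end{proof}

\subsection{Curves of odd degree}
Let $c=\theta^4/4!$ be the minimal class of $J(X)$. An integral class is called algebraic if it is a $\Z$-linear combination of classes of subvarieties. We use two known results. By \cite[Corollary 4.4]{V}, $X$ is universally $\CH_0$-trivial if and only if $c$ is algebraic. By Clemens and Griffiths \cite{CG}, the Fano surface of lines of $X$ has class $\theta^3/3!$ in $J(X)$.

\begin{prop}\label{odd}
The threefold $X$ is universally $\CH_0$-trivial if and only if $J(X)$ contains a curve $C$ such that $\theta\cdot C$ is odd.
\end{prop}

\begin{proof}
Since $\theta\cdot c=5$, a cycle of class $c$ has a component of odd degree.

Conversely, let $C$ be a curve of odd degree. The principal polarization identifies $H_2(J(X),\Z)=\wedge^2H_1(J(X),\Z)$ with $H^2(J(X),\Z)$. Under this identification the class of $C$ becomes an integral class $\ell$ of type $(1,1)$, hence a divisor class.

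Choose linear coordinates $z_i$ in which $\theta$ and $\ell$ are both diagonal:
$$
\theta=\sum_i\theta_i,\qquad\ell=\sum_i\lambda_i\theta_i,\qquad
\theta_i=\tfrac{\sqrt{-1}}2\,dz_i\wedge d\bar z_i .
$$
Put $c_i=\prod_{j\ne i}\theta_j$. Then $c=\sum c_i$, the cohomology class of $C$ is ${\rm cl}(C)=\sum\lambda_ic_i$, and $\theta\cdot C=\sum\lambda_i$. Therefore
$$
\ell\cdot\frac{\theta^3}{3!}\,=\,\sum_i\Big(\sum_{j\neq i}\lambda_j\Big)c_i\,=\,(\theta\cdot C)\,c-{\rm cl}(C).
$$
The left hand side is algebraic, so an odd multiple of $c$ is algebraic. So is $4c=\theta\cdot\theta^3/3!$, and hence so is $c$.
\end{proof}

\subsection{Automorphisms of odd order}
Isogenies of odd degree were used in \cite[Section 4]{V} to produce universally $\CH_0$-trivial cubic threefolds. With Proposition \ref{odd} it is enough to control one factor of $J(X)$.

\begin{corollary}\label{sub}
Suppose that $J(X)$ has an abelian subvariety $Y$, with $0<\dim Y<5$, on which $\theta$ induces a polarization of odd degree. Then $X$ is universally $\CH_0$-trivial.
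\end{corollary}

\begin{proof}
The polarizations induced on $Y$ and on its complementary subvariety have the same degree \cite[Section 12.1]{BL}. So we may assume that $Y$ has dimension one or three. There is an isogeny $f:Y\to Y_0$ of odd degree with $\theta|_Y=f^*\theta_0$ for a principal polarization $\theta_0$. In these dimensions $(Y_0,\theta_0)$ is a product of Jacobians, so it carries a one-cycle $C_0$ with $\theta_0\cdot C_0=\dim Y$. Then $\theta\cdot f^*C_0=\deg f\cdot\dim Y$ is odd, and Proposition \ref{odd} applies to a component of $f^*C_0$.
\end{proof}

Let $g$ be an automorphism of $X$ of odd order $m$, and let $Y_g\subset J(X)$ be the image of $1+g+\dots+g^{m-1}$. This endomorphism is $m$ times a symmetric idempotent. So the exponent of $\theta|_{Y_g}$ divides $m$ \cite[Section 12.1]{BL}, and its degree is odd.

For the automorphism of order five of $X_{a,b}$, the subvariety $Y_g$ is the elliptic factor. Keeping an elliptic curve inside a principally polarized abelian fivefold imposes four conditions. As cubic threefolds have ten moduli, each smooth $X_{a,b}$ lies in a family of universally $\CH_0$-trivial cubics with at least six moduli.

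Recall that a cubic threefold is \emph{cyclic} if it has an equation $x_0^3+G(x_1,\dots,x_4)=0$. Our results combine as follows.

\begin{corollary}
Let $X$ be a smooth complex cubic threefold which is not universally $\CH_0$-trivial. Then $X$ is cyclic or $\Aut(X)$ is a $2$-group.
\end{corollary}

\begin{proof}
By Theorem \ref{main} it suffices to show that $X$ is cyclic if it has an automorphism $g$ of order three. We lift $g$ to a diagonal matrix of order three. The residues of the forms $x_i\Omega/F^2$, where $\Omega$ generates $\Omega^4_{\PP^4}(5)$, are a basis of $H^{2,1}(X)$. So the eigenvalues of $g^*$ on $H^{2,1}(X)$ are those of the matrix, multiplied by a common cube root of unity. In particular $\dim Y_g<5$, and Corollary \ref{sub} gives $Y_g=0$. Thus $1$ is not an eigenvalue on $H^{2,1}(X)$, and the matrix has only two eigenvalues.

After scaling, $g$ multiplies $r$ of the variables by a primitive cube root of unity $\omega$ and fixes the others, where $r=1$ or $2$. The degrees of the monomials of $F$ in these $r$ variables are congruent modulo three. If they were all $1$, or all $2$, then $X$ would be singular along one of the two eigenspaces. Hence $F$ is invariant, and is a sum of two forms in the two sets of variables. If $r=2$, then $g^*\Omega=\omega^2\Omega$, so $x_i\Omega/F^2$ is invariant for each of the two variables $x_i$ multiplied by $\omega$. This contradicts $Y_g=0$. So $r=1$ and $X$ is cyclic.
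\end{proof}

\end{document}
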